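\documentclass[11pt, leqno, a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Norm}{N}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\barQ}{{\overline{\mathbb Q}}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title[Non-vanishing of $\cL$-invariants]{On the non-vanishing of $\cL$-invariants of elliptic curves over number fields}
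\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $F$ with split multiplicative reduction at a place $\fp$ above $p$. Mazur, Tate and Teitelbaum conjectured that the $\cL$-invariant of $E$ at $\fp$ is not zero. This is known if $F_{\fp}=\bQ_p$. We obtain two partial results for arbitrary local degree. The conjecture holds for every curve whose Tamagawa number at $\fp$ exceeds a constant times $h(E)^{1-\delta}$, where $h(E)$ is the logarithmic height and $\delta>0$. Moreover, for fixed local degree, the number of $j$-invariants of degree $\le d$ and logarithmic height $\le h$ for which it fails is bounded by a polynomial in $p$, $d$ and $h$. Both results rest on a multiplicity estimate for products of Tate parameters in characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $F$ and let $\fp$ be a place above $p$ with $\ord_{\fp}j(E)<0$. The Tate period $q_{\fp}\in F_{\fp}^*$ depends only on $j(E)$, and so does the $\cL$-invariant
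\[
\cL_{\fp}(E)\;=\;\log_p(\Norm_{F_{\fp}/\bQ_p}q_{\fp})/\ord_{\fp}(q_{\fp}).
\]
If the reduction is split multiplicative, the denominator is the Tamagawa number at $\fp$.

Suppose for a moment that $F$ is totally real and that $E$ is modular, with good ordinary or multiplicative reduction at each place above $p$. Let $S_1$ be the set of places above $p$ of split multiplicative reduction, let $S_2$ consist of the others, and put $r=\sharp(S_1)$. Spie{\ss} \cite{spiess} showed that the $p$-adic $L$-function $L_p(E,s)$ vanishes to order at least $r$ at $s=0$. Under mild hypotheses he also proved the exceptional zero formula
\begin{equation}
\label{eqn:ezc}
L_p^{(r)}(E,0)\;=\;r!\,\prod_{\fp\in S_1}\cL_{\fp}(E)\cdot\prod_{\fp\in S_2}e_{\fp}\cdot L(E,1),
\end{equation}
in which $L(E,1)$ is suitably normalized and the Euler factors $e_{\fp}$ are non-zero (see \cite{gs}, \cite{mok} for earlier and \cite{bdj}, \cite{gehrmann} for later work). To read off the order of vanishing from \eqref{eqn:ezc} one needs
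\begin{equation}
\label{eqn:conj}
\cL_{\fp}(E)\ne 0.
\end{equation}
This was conjectured, for all number fields, by Mazur, Tate and Teitelbaum \cite{mtt}. The same numbers occur in Hida's formula for the adjoint $\cL$-invariant \cite{hida}.

Put $n=[F_{\fp}:\bQ_p]$. For $n=1$ the conjecture follows from the transcendence of $q_{\fp}$, proved by Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{bdgp}. For $n>1$ it concerns a product of $n$ Tate periods, which in general belong to non-isogenous curves. Neither \cite{bdgp} nor Nesterenko's theorem \cite{nesterenko} applies to such a product. The $p$-adic Schanuel conjecture, of which a proof has recently been announced (see the account in \cite{bleybel}), concerns the exponential rather than the modular function and is not used here.

We do not prove \eqref{eqn:conj} in full. Put $h(E)=\max(1,h(j(E)))$, where $h$ is the absolute logarithmic height. We prove that there are $\delta,c>0$, depending only on $n$, with the following properties (see Theorem \ref{theorem:main}). If $[F:\bQ]\le d$ then
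\begin{equation}
\label{eqn:deep}
\ord_{\fp}(q_{\fp})>8n(n+3)\,p\,d^{n+1}\,h(E)^{1-\delta}\quad\Longrightarrow\quad\cL_{\fp}(E)\ne0.
\end{equation}
Furthermore, as $(F,\fp,E)$ varies subject to $[F:\bQ]\le d$ and $[F_{\fp}:\bQ_p]=n$,
\begin{equation}
\label{eqn:count}
\sharp\{j(E)\mid h(E)\le h,\ \cL_{\fp}(E)=0\}\;\le\;(pdh)^{c}.
\end{equation}
For comparison, a single field of degree $d$ contains about $e^{2dh}$ numbers of height $\le h$. By \eqref{eqn:deep}, given $p$, $d$ and $\epsilon>0$, the conjecture holds for all but finitely many $j$-invariants with $\ord_{\fp}(q_{\fp})\ge\epsilon\,h(E)$. For the curves covered by \eqref{eqn:deep} or \eqref{eqn:count} which satisfy \eqref{eqn:ezc} and have $L(E,1)\ne0$, the exceptional zero has order exactly $r$ (Corollary \ref{corollary:order}).

Let us describe the proof. If $\cL_{\fp}(E)=0$ then the norm of $q_{\fp}$ is algebraic. This gives an algebraic point on a $p$-adic analytic hypersurface $\Phi=0$ in $n+1$ variables. The power series $\Phi$ has integral coefficients, and the origin corresponds to the cusp. As in \cite{bdgp} we construct a polynomial which vanishes to high order along the hypersurface at the cusp, and we show by Liouville's inequality that it vanishes at the point. We then repeat the construction on the zero set of this polynomial, and so on, until a finite set is reached. For this we must bound the contact of $\Phi=0$ with an {\it arbitrary} algebraic variety by a polynomial in the degree of the variety.

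The bound is obtained in characteristic $p$. In chapter \ref{section:charp} we treat curves. Modulo $p^{\nu}$-th powers a Tate parameter is an algebraic function on an Igusa cover, on which the Galois group acts by a character with large image. This idea is due to Voloch \cite{voloch}, who used it to prove the transcendence of one Tate parameter over a function field. We make it quantitative and apply it to products. In chapter \ref{section:hilbert} we pass from curves in characteristic $p$ to varieties over $\bQ$ of any dimension. The auxiliary polynomials are constructed in chapter \ref{section:points}, and chapter \ref{section:linv} contains the application to $\cL$-invariants.

Inequalities of the shape \eqref{eqn:deep} are familiar from the $G$-function method of Bombieri \cite{bombieri} and Andr\'e \cite{andre}. There the point moves on a fixed curve through the cusp, whereas here it moves in a space of dimension $n$. Covering algebraic points by auxiliary hypersurfaces goes back to Bombieri and Pila \cite{bp}. Its $p$-adic form \cite{ccl} gives bounds of the type $e^{\epsilon h}$ on a fixed subanalytic set. The use of Weierstrass division to get bounds polynomial in $h$ follows Binyamini and Novikov \cite{bn}.
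\medskip

\paragraph{{\it Notation}}
We fix a prime $p$ and an embedding $\barQ\subset\bC_p$. The absolute value and the logarithm are normalized by $|p|_p=p^{-1}$ and $\log_p p=0$. Let $J(q)=q^{-1}+744+\cdots$ be the modular invariant. The inverse of $1/J$ under composition is a series
\[
q(X)=X\theta(X),\qquad\theta\in1+X\bZ[[X]].
\]
We fix $n\ge1$, put $m=n+1$ and $Z=(Z_0,\dots,Z_n)$, and define
\[
\Phi\;=\;1+Z_0-\theta(Z_1)\cdots\theta(Z_n)\;\in\;\bZ[[Z]].
\]
We write $\fn=(Z_0,\dots,Z_n)$ and $\fm=(p,\fn)$. For $P\in\bZ[Z]$ let $\|P\|$ be the sum of the ordinary absolute values of its coefficients. The degree of a closed subscheme of $\bA^m$ is the degree of its closure in $\bP^m$. The letters $c,c_1,c_2$ denote positive numbers which depend only on $n$; the value of $c$ may change from one statement to the next.

\section{Tate parameters in characteristic $p$}
\label{section:charp}

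Throughout this chapter $\kappa$ is an algebraically closed field of characteristic $p$.

\subsection{Kummer classes attached to ordinary elliptic curves}

Let $K\supseteq\kappa$ be a field and let $E/K$ be an ordinary elliptic curve. The absolute Galois group $G_K$ acts on the \'etale quotient of $E[p^{\infty}]$ through a character $\chi:G_K\to\bZ_p^*$.

Let $\nu\ge1$, and let $L/K$ be a Galois extension with $\chi\equiv1$ mod $p^{\nu}$ on $G_L$. Choose a generator $e$ of $E[p^{\nu}]^{\text{\'et}}(L)\cong\bZ/p^{\nu}$. The Weil pairing with $e$ identifies the connected part of $E[p^{\nu}]$ with $\mu_{p^{\nu}}$. Hence the fibre of $E[p^{\nu}]\to E[p^{\nu}]^{\text{\'et}}$ over $e$ is a $\mu_{p^{\nu}}$-torsor. We denote its class by
\[
s(E,e)\;\in\;H^1_{\rm fppf}(L,\mu_{p^{\nu}})=L^*/(L^*)^{p^{\nu}}.
\]
Its formation commutes with extension of fields.

\begin{lemma}
\label{lemma:kummer}
(a) We have $\sigma(s(E,e))=s(E,e)^{\chi(\sigma)^2}$ for $\sigma\in G_K$.

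\noindent (b) If $E$ has good ordinary reduction at a discrete valuation $w$ of $L$ then $w(s(E,e))\equiv0$ mod $p^{\nu}$.

\noindent (c) If $K$ is complete and $E$ is the Tate curve with parameter $q$, then $\chi=1$ and $s(E,e)=q$ for the standard generator $e$.
\end{lemma}

\begin{proof}
(a) Replace $e$ by $ae$ with $a\in\bZ_p^*$. This multiplies both the torsor and the identification of the connected part with $\mu_{p^{\nu}}$ by $a$. Thus $s(E,ae)=s(E,e)^{a^2}$, while $\sigma(s(E,e))=s(E,\sigma e)$.

(b) The connected-\'etale sequence, the pairing and $e$ extend over the valuation ring. So the class is represented by a unit.

(c) Here $E[p^{\nu}]$ is an extension of $\bZ/p^{\nu}$ by $\mu_{p^{\nu}}$ whose fibre over $1$ is given by $u^{p^{\nu}}=q$. We normalize the sign of the Weil pairing so that it induces the given identification with $\mu_{p^{\nu}}$.
\end{proof}

Consider the curve
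\begin{equation}
\label{eqn:weier}
E_X:\quad\eta^2+\xi\eta=\xi^3-36T\xi-T,\qquad T(1-1728X)=X,
\end{equation}
over $\kappa(X)$. It has invariant $j=1/X$ and good reduction where $j\ne0,1728,\infty$. Over $\kappa((X))$ it is the Tate curve with parameter $q(X)$. We shall use Igusa's theorem (\cite{igusa}; see also \cite{katz}, 4.3) in the following form, which is insensitive to quadratic twists.

\begin{theorem}[Igusa]
\label{theorem:igusa}
For $E_X/\kappa(X)$ the image of $\chi^2$ is $(\bZ_p^*)^2$.
\end{theorem}

\subsection{A multiplicity estimate}

For an integer $\Delta\ge1$ put
\[
\mu(p,\Delta)=(8p\Delta)^{4(n+1)^2}.
\]

\begin{theorem}
\label{theorem:mult}
Let $C\subseteq\bA^m_{\kappa}$ be an integral curve of degree $\le\Delta$ with function field $K$ and coordinate functions $x=(x_0,\dots,x_n)$. Let $o$ be a place of $K$ at which all $x_i$ vanish. Then $\ord_o\Phi(x)\le\mu(p,\Delta)$. In particular $\Phi(x)\ne0$.
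\end{theorem}

\begin{proof}
Each $x_i$ is either $0$ or a non-constant function of degree $\le\Delta$. Let $I=\{i\ge1\mid x_i\ne0\}$. If $I$ is empty then $\Phi(x)=x_0$ and the assertion is clear, so assume $I\ne\emptyset$. Put
\[
f=(1+x_0)\prod_{i\in I}x_i\in K^*,\qquad u=f^{-1}\prod_{i\in I}q(x_i)\in K_o^*.
\]
Then $1\le\ord_of\le n\Delta$, and the number to be estimated is $\lambda=\ord_o(u-1)$, which a priori may be infinite. Let $\nu$ be the least integer with
\begin{equation}
\label{eqn:nu}
p^{\nu}>n\Delta(4p\Delta)^n.
\end{equation}
For $i\in I$ let $E_i/K$ be obtained from \eqref{eqn:weier} by setting $X=x_i$, and let $\chi_i$ be its character. Let $L$ be the abelian extension of $K$ cut out by the $\chi_i$ mod $p^{\nu}$. Its degree is $\le p^{n\nu}$. By Lemma \ref{lemma:kummer} (c) the place $o$ splits completely in $L$, and we fix an embedding $L\subset K_o$. By the same lemma we can choose generators $e_i$ and representatives $s_i\in L^*$ of $s(E_i,e_i)$ with $s_i\in q(x_i)(K_o^*)^{p^{\nu}}$. Thus
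\begin{equation}
\label{eqn:S}
S:=f^{-1}\prod_{i\in I}s_i\;=\;u\,y^{p^{\nu}}\qquad\text{for some }y\in K_o^*.
\end{equation}

{\em Step 1: $S$ is not a $p^{\nu}$-th power in $L$.} The group $G_K$ has index $\le\Delta$ in $G_{\kappa(x_i)}$. By Theorem \ref{theorem:igusa} the image of $\chi_i^2$ therefore has index $a_i\le\Delta$ in $(\bZ_p^*)^2$. Choose $\sigma_i\in G_K$ such that $\chi_i(\sigma_i)^2$ is the integer $b_i=(1+2p)^{2a_i}$. The $p$-part of $b_i-1$ equals that of $4pa_i$, so it is $\le4p\Delta$.

The ring $\bZ[\Gal(L/K)]$ is commutative. Hence, by Lemma \ref{lemma:kummer} (a), its element $\prod_{i\in I}(\sigma_i-b_i)$ kills each $s_i$ in $L^*/(L^*)^{p^{\nu}}$. On $f$ it acts as the integer $b=\prod_{i\in I}(1-b_i)$. If $S$ were a $p^{\nu}$-th power then $f^b$ would be one as well, and $p^{\nu}$ would divide $b\cdot\ord_of$. This contradicts \eqref{eqn:nu}.

{\em Step 2: the genus of $L$ and the divisor of $S$.} Put $\Delta_1=\Delta(6p^{2\nu})^n$. For $i\in I$ choose a point $(\xi_i,\eta_i)\in E_i(\overline K)$ of order $p^{\nu}$. The field $L'$ generated over $K$ by these points contains $L$.

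The square of the $p^{\nu}$-th division polynomial of \eqref{eqn:weier} is a polynomial in $\xi$ and $T$ of total degree $<p^{2\nu}$. Thus $(T_i,\xi_i,\eta_i)$ and $x_i$ satisfy three equations of degrees at most $2$, $3$ and $p^{2\nu}$. These have only finitely many solutions over the generic point of $C$. So $L'$ is the function field of an irreducible component of the subvariety which they define in $C\times\bA^{3\sharp(I)}$. By B\'ezout's inequality this component has degree $\le\Delta_1$. The genus $g$ of $L$ is at most that of $L'$, whence $2g\le\Delta_1^2$.

Call a place of $L$ {\it bad} if it is a zero or a pole of $1+x_0$, or if one of the functions $1/x_i$, $i\in I$, takes there the value $0$, $1728$, $\infty$ or a supersingular value. There are at most $p$ supersingular values, so the number of bad places is at most
\[
p^{n\nu}\,(n(p+3)+2)\,\Delta\;\le\;\Delta_1.
\]
At any other place the order of $S$ is divisible by $p^{\nu}$, by Lemma \ref{lemma:kummer} (b).

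{\em Step 3: extraction of roots.} Suppose that $\lambda>2p^{\nu}\Delta_1^2$. We show by induction on $a=0,\dots,\nu$ that $S=S_a^{p^a}$ with $S_a\in L^*$.

Assume this for some $a<\nu$. By \eqref{eqn:S} the element $u_a=S_a\,y^{-p^{\nu-a}}$ of $K_o$ satisfies $u_a^{p^a}=u$, so $\ord_o(u_a-1)=\lambda/p^a$. The differential $\omega=dS_a/S_a$ of $L$ equals $du_a/u_a$ in $K_o$. Hence
\[
\ord_o\omega\;\ge\;\lambda/p^a-1\;>\;2g-2+\Delta_1.
\]
On the other hand $\omega$ has at most simple poles. They lie at bad places, since elsewhere the order of $S_a$ is divisible by $p$. Therefore $\omega=0$. As $\kappa$ is perfect, $S_a$ is a $p$-th power in $L$, which completes the induction.

The case $a=\nu$ contradicts Step 1, so $\lambda\le2p^{\nu}\Delta_1^2$. With $A=8p\Delta$ we have $p^{\nu}\le A^{n+1}$ and $\Delta_1\le A^{2n^2+3n}$. Thus $\lambda\le2A^{4n^2+7n+1}\le\mu(p,\Delta)$.
\end{proof}

\section{Hilbert functions at the cusp}
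\label{section:hilbert}

We call a non-empty closed subscheme of $\bA^m_{\bQ}$ {\it unmixed of dimension $k$} if all its irreducible components have dimension $k$ and it has no embedded component. Put
\[
\beta(p,\Delta)=\Delta^{m+1}\mu(p,\Delta).
\]
Note that the bounds in the next proposition do not involve the height of $Y$.

\begin{prop}
\label{prop:hilbert}
Let $Y\subseteq\bA^m_{\bQ}$ be unmixed of dimension $k\ge1$ and of degree $\le\Delta$. Let $\mathfrak a$ be the intersection of its ideal with $\bZ[Z]$, and let $M\ge1$.

\noindent (a) The $\bZ_p$-module $\bZ_p[[Z]]/(\mathfrak a,\Phi,\fm^M)$ has length $\le\beta(p,\Delta)M^k$.

\noindent (b) The vector space $\bQ[[Z]]/(\mathfrak a,\Phi,\fn^M)$ has dimension $\le\beta(2,\Delta)M^{k-1}$.
\end{prop}

\begin{proof}
Let $\kappa=\overline{\bF}_p$, let $\cO$ be its ring of Witt vectors and put $B=\cO[[Z]]/(\mathfrak a)$. We shall find $T_1,\dots,T_{k-1}\in\fn B$ such that
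\begin{equation}
\label{eqn:gen}
B/\Phi B\text{ is generated by }\beta(p,\Delta)\text{ elements as an }\cO[[T_1,\dots,T_{k-1}]]\text{-module}.
\end{equation}
This implies the proposition. Indeed $\cO[[T_1,\dots,T_{k-1}]]/(p,T_1,\dots,T_{k-1})^M$ has length $\le M^k$, and lengths do not change on extending scalars from $\bZ_p$ to $\cO$. This gives (a). Similarly $B/(\Phi,\fn^M)$ is generated by $\beta(p,\Delta)M^{k-1}$ elements over $\cO$. We invert $p$ and obtain (b) by taking $p=2$, since the space in (b) does not depend on $p$.

To prove \eqref{eqn:gen} we may assume $B\ne0$. Let $\cY$ be the schematic closure of $Y_{\Frac\cO}$ in $\bP^m_{\cO}$. It is flat over $\cO$, so all irreducible components of $\cY_{\kappa}$ have dimension $k$ and degree $\le\Delta$. The ring $B$ is the completed local ring of $\cY$ at the origin of the special fibre.

Choose linear forms $\ell_1,\dots,\ell_k$ in $Z_0,\dots,Z_n$ over $\cO$ such that
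\[
\dim\left(\cY_{\kappa}\cap\{\ell_1=\dots=\ell_i=0\}\right)\le k-i\qquad(i=1,\dots,k).
\]
This is possible because $\kappa$ is infinite and the origin is the only common zero of $Z_0,\dots,Z_n$ in $\bP^m_{\kappa}$. For $i=k$ we get a finite set containing the origin. Choose a linear form $\ell_0$ on $\bP^m_{\cO}$ which has no zero in this set. Then $(\ell_0:\dots:\ell_k)$ is a finite morphism $\cY\to\bP^k_{\cO}$.

Put $T_i=\ell_i/\ell_0$. The coordinate ring of $\cY\cap\{\ell_0\ne0\}$ is a finite $\cO[T_1,\dots,T_k]$-module of rank $\le\Delta$. It is torsion free, because $\cY$ is flat over $\cO$ with unmixed generic fibre. These properties persist after the flat base change to $\Lambda=\cO[[T_1,\dots,T_k]]$, and $B$ is a direct factor of the resulting ring. So $B$ is a finite torsion free $\Lambda$-module of some rank $\rho\le\Delta$.

There are $\Lambda$-algebra homomorphisms $\tau_1,\dots,\tau_{\rho}$, not necessarily distinct, from $B$ to an algebraic closure of $\Frac\Lambda$ such that multiplication by $b\in B$ on $B\otimes_{\Lambda}\Frac\Lambda$ has characteristic polynomial $\prod_j(X-\tau_jb)$. This polynomial lies in $\Lambda[X]$ since $\Lambda$ is normal, and it annihilates $b$ since $B$ is torsion free. We draw two conclusions. Firstly, $B=\Lambda[Z_0,\dots,Z_n]$ is generated as a $\Lambda$-module by the $\Delta^m$ monomials with all exponents $<\Delta$. Secondly,
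\[
\Psi:=\prod_j\tau_j(\Phi)\;\in\;\Lambda\cap\Phi B.
\]

Let $\pi:\Lambda\to\kappa[[t]]$ be the reduction map with $T_k\mapsto t$ and $T_i\mapsto0$ for $i<k$. We claim that
\begin{equation}
\label{eqn:psi}
\ord_t\pi(\Psi)\le\Delta\,\mu(p,\Delta).
\end{equation}
Extend $\pi$ to a homomorphism from the finite $\Lambda$-algebra generated by the $\tau_j(B)$ to the ring of integers of a finite extension of $\kappa((t))$. The composite $\varphi_j=\pi\circ\tau_j$ is a local homomorphism, so $\varphi_j(\Phi)=\Phi(x)$ with $x=\varphi_j(Z)$.

The point $x$ lies on $\cY_{\kappa}\cap\{\ell_1=\dots=\ell_{k-1}=0\}$. It is not constant, since $T_k(x)=t$. Hence it is a generic point of an irreducible component $C$ of this curve, and $C$ has degree $\le\Delta$. The valuation $\ord_t$ induces a place $o$ of $\kappa(C)$ at which all coordinates vanish. By Theorem \ref{theorem:mult},
\[
\ord_t\varphi_j(\Phi)=\frac{\ord_o\Phi(x)}{\ord_ot}\le\mu(p,\Delta).
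\]
Summing over $j$ gives \eqref{eqn:psi}.

By the Weierstrass division theorem $\Lambda/\Psi\Lambda$ is generated by $\Delta\,\mu(p,\Delta)$ elements over $\cO[[T_1,\dots,T_{k-1}]]$. Since $B/\Phi B$ is generated by $\Delta^m$ elements over $\Lambda/\Psi\Lambda$, we obtain \eqref{eqn:gen}.
\end{proof}

\section{Algebraic points on the hypersurface $\Phi=0$}
\label{section:points}

\paragraph{{\it Notation}}
Let $V$ be the set of $z\in\barQ^m$ with $\max_i|z_i|_p<1$ and $\Phi(z)=0$, the series being summed in $\bC_p$. For $z\in\barQ^m$ put
\[
\deg z=[\bQ(z):\bQ],\qquad h(z)=\max_ih(z_i),\qquad v(z)=-\log\max_i|z_i|_p.
\]
We use two standard facts. The first is Liouville's inequality (\cite{waldschmidt}, Ch.\ 3). If $P\in\bZ[Z]$ has degree $\le N$ in each variable and $P(z)\ne0$ then
\begin{equation}
\label{eqn:liouville}
-\log|P(z)|_p\;\le\;\deg z\cdot(\log\|P\|+mNh(z)).
\end{equation}
The second is a consequence of the arithmetic B\'ezout inequality (\cite{kps}, section 2.2). Let $P_1,\dots,P_m\in\bZ[Z]$ have finitely many common zeros, and let $A\ge2$ be a bound for all $\deg P_i$ and $\log\|P_i\|$. Then every common zero satisfies
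\begin{equation}
\label{eqn:bezout}
h(z)\le A^c.
\end{equation}

\subsection{Points close to the cusp}

\begin{lemma}
\label{lemma:aux}
For every integer $R\ge1$ there exist non-zero $P_1,\dots,P_m\in\bZ[Z]$ and positive integers $N_1,\dots,N_m$ such that, for $i=1,\dots,m$,
\begin{itemize}
\item[(i)] $P_i$ has degree $\le N_i$ in each variable, and $N_i$ and $\log\|P_i\|$ are $\le(2R)^{c_1}$;
\item[(ii)] $P_i$ lies in the ideal $(P_1,\dots,P_{i-1},\Phi)+\fn^{2mRN_i}$ of $\bZ[[Z]]$;
\item[(iii)] the set of common zeros of $P_1,\dots,P_i$ is empty or of dimension $m-i$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a quantity {\it controlled} if it is at most a power of $2R$ whose exponent depends only on $n$. Suppose that $P_1,\dots,P_{i-1}$ have been constructed, and let $Y\subseteq\bA^m_{\bQ}$ be the subscheme which they define. If $Y$ is empty we take $P_i=P_{i-1}$ and $N_i=N_{i-1}$. Otherwise $Y$ is a complete intersection, hence unmixed, of dimension $k=m-i+1$. Its degree $\Delta$ is controlled by B\'ezout's theorem. Put
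\[
N=\beta(2,\Delta)(2mR)^{k-1}+1,\qquad M=2mRN.
\]
Both numbers are controlled, and $N^k>\beta(2,\Delta)M^{k-1}$.

Let $\Xi$ be a set of $k$ of the variables. By Prop.\ \ref{prop:hilbert} (b) there is a non-zero polynomial $Q_{\Xi}$ in these variables, of degree $<N$ in each of them, such that
\begin{equation}
\label{eqn:system}
Q_{\Xi}\;\equiv\;G_0\Phi+G_1P_1+\dots+G_{i-1}P_{i-1}\mod\fn^M
\end{equation}
for some $G_j\in\bQ[Z]$ of degree $<M$.

We regard \eqref{eqn:system} as a system of at most $M^m$ homogeneous linear equations in the coefficients of $Q_{\Xi}$ and of the $G_j$. The series $\theta$ has a positive complex radius of convergence, so the coefficients of $\Phi$ in degree $<M$ are at most $e^{cM}$ in absolute value. Thus the system has integral entries bounded by $e^{\gamma}$ with $\gamma\ge0$ controlled. By Cramer's rule its space of solutions is spanned by integral vectors with entries bounded by $(M^me^{\gamma})^{M^m}$. For one of these vectors $Q_{\Xi}\ne0$. So we may assume that $Q_{\Xi}$ and the $G_j$ have integral coefficients and that $\log\|Q_{\Xi}\|$ is controlled.

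The scheme $Y$ has at most $\Delta$ irreducible components over $\bQ$. On each of them some set $\Xi$ of $k$ coordinates is algebraically independent, so that $Q_{\Xi}$ does not vanish identically there. Hence the tuples $(a_{\Xi})$ for which $\sum a_{\Xi}Q_{\Xi}$ vanishes on some component lie in at most $\Delta$ hyperplanes. There is a tuple with entries in $\{0,\dots,\Delta\}$ outside these hyperplanes. We take $P_i=\sum a_{\Xi}Q_{\Xi}$ and $N_i=N$.
\end{proof}

\begin{prop}
\label{prop:deep}
There exists $\delta\in(0,1)$, depending only on $n$, such that
\[
v(z)\;\le\;4\deg z\cdot(1+h(z))^{1-\delta}\qquad\text{for all }z\in V,\ z\ne0.
\]
\end{prop}

\begin{proof}
Put $D=\deg z$, $H=1+h(z)$ and $v=v(z)$. A non-zero coordinate satisfies $-\log|z_i|_p\le Dh(z_i)$, so $0<v\le DH$. Hence there is a positive integer $R$ with
\[
DH\le Rv\le2DH.
\]
Let $P_1,\dots,P_m$ be as in Lemma \ref{lemma:aux}, and suppose that $H>(2R)^{c_1}$. We show by induction that $P_i(z)=0$ for all $i$. If $P_1,\dots,P_{i-1}$ vanish at $z$ then by (ii)
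\[
-\log|P_i(z)|_p\;\ge\;2mRN_iv\;\ge\;2mN_iDH.
\]
As $\log\|P_i\|<H$, this exceeds the right hand side of \eqref{eqn:liouville}. So $P_i(z)=0$.

By (i), (iii) and \eqref{eqn:bezout} the height of $z$ is then bounded by a power of $2R$. Thus in any case $H\le(2R)^{c_2}$ for some $c_2>1$. With $\delta=1/c_2$ we get $v\le2DH/R\le4DH^{1-\delta}$.
\end{proof}

\subsection{Points of bounded height}

For points which are not close to the cusp the coefficients provided by Cramer's rule are too large. We therefore impose congruences modulo $\fm^M$ in place of $\fn^M$.

\begin{prop}
\label{prop:count}
For integers $D,H\ge1$ the set $V(D,H)$ of $z\in V$ with $\deg z\le D$ and $h(z)\le H$ has at most $(pDH)^c$ elements.
\end{prop}

\begin{proof}
Let $Y\subseteq\bA^m_{\bQ}$ be an integral closed subscheme of dimension $k\ge1$ and degree $\Delta$, and let $\mathfrak a$ be as in Prop.\ \ref{prop:hilbert}. Put
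\[
N=\beta(p,\Delta)(5mD^2H)^k,\qquad M=5mD^2HN,
\]
so that $N^{k+1}=\beta(p,\Delta)M^k$.

Choose $k$ coordinates which are algebraically independent on $Y$. Consider the polynomials in these coordinates which have degree $<N$ in each variable and coefficients in $\{0,\dots,p^N\}$. There are more than $p^{N^{k+1}}$ of them. By Prop.\ \ref{prop:hilbert} (a) two of them have the same image in $\bZ_p[[Z]]/(\mathfrak a,\Phi,\fm^M)$. Their difference $P$ does not vanish identically on $Y$, and $\|P\|\le N^kp^N$.

Let $z\in V(D,H)$ be a point of $Y$. Its coordinates have degree $\le D$, so $|z_i|_p\le p^{-1/D}$. Therefore
\[
-\log|P(z)|_p\;\ge\;\frac MD\log p\;=\;5mDHN\log p.
\]
Since $2\log p>1$, this is larger than $D(k\log N+N\log p+mNH)$. By \eqref{eqn:liouville} we get $P(z)=0$.

Hence the points of $V(D,H)$ on $Y$ lie on integral subschemes of dimension $k-1$ whose degrees add up to at most $kN\Delta$. This number is bounded by a power of $pDH\Delta$ with exponent depending only on $n$. We start with $Y=\bA^m$ and apply this to all components, $m$ times in succession. We arrive at a finite set with at most $(pDH)^c$ points which contains $V(D,H)$.
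\end{proof}

\section{Non-vanishing of $\cL$-invariants}
\label{section:linv}

\subsection{Products of Tate periods}

For integers $D\ge1$ and real $h\ge1$ let $\Sigma_n(D,h)$ be the set of tuples $(q_1,\dots,q_n)\in\bC_p^n$ with $0<|q_i|_p<1$ for which the numbers
\[
J(q_1),\ \dots,\ J(q_n),\quad q_1\cdots q_n
\]
are algebraic, have height $\le h$ and generate a field of degree $\le D$. The theorem of \cite{bdgp} says that $\Sigma_1(D,h)$ is empty. One expects the same for all $n$.

\begin{theorem}
\label{theorem:product}
Let $\delta$ be as in Prop.\ \ref{prop:deep}.

\noindent (a) Every element of $\Sigma_n(D,h)$ satisfies $-\log\max_i|q_i|_p\le4(n+3)\,D\,h^{1-\delta}$.

\noindent (b) $\sharp\,\Sigma_n(D,h)\le(pDh)^c$.
\end{theorem}

\begin{proof}
Put $z_i=1/J(q_i)$ for $i\ge1$ and $z_0=\prod_iq_iJ(q_i)-1$. Then $q_i=q(z_i)$ and $|z_i|_p=|q_i|_p$ for $i\ge1$, and $z_0=\prod_i\theta(z_i)-1$. It follows that $z\in V$, $z\ne0$ and $v(z)=-\log\max_i|q_i|_p$. Moreover $\deg z\le D$ and
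\[
1+h(z)\le1+(n+1)h+\log2\le(n+3)h.
\]
The point $z$ determines the $q_i$. So (a) and (b) follow from Prop.\ \ref{prop:deep} and Prop.\ \ref{prop:count}.
\end{proof}

\subsection{Main results}

\begin{theorem}
\label{theorem:main}
For every $n\ge1$ there exist $\delta\in(0,1)$ and $c>0$ with the following property. Let $p$ be a prime and let $d\ge1$ be an integer. Consider the triples $(F,\fp,E)$ consisting of a number field $F\subset\barQ$ of degree $\le d$, a place $\fp$ above $p$ with $[F_{\fp}:\bQ_p]=n$, and an elliptic curve $E/F$ with $\ord_{\fp}j(E)<0$.

\noindent (a) If $\ord_{\fp}(q_{\fp})>8n(n+3)\,p\,d^{n+1}\,h(E)^{1-\delta}$ then $\cL_{\fp}(E)\ne0$.

\noindent (b) For $h\ge1$, the triples with $h(E)\le h$ and $\cL_{\fp}(E)=0$ give rise to at most $(pdh)^c$ different values of $j(E)$.
\end{theorem}

\begin{proof}
Assume that $\cL_{\fp}(E)=0$ and $h(E)\le h$. Let $q_1,\dots,q_n$ be the images of $q_{\fp}$ under the $n$ embeddings of $F_{\fp}$ into $\bC_p$ over $\bQ_p$. The numbers $J(q_i)$ are conjugates of $j(E)$ over $\bQ$. All $q_i$ have the same absolute value $e^{-v}$. Since the ramification index of $\fp$ is at most $n$, we have
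\begin{equation}
\label{eqn:ordv}
\ord_{\fp}(q_{\fp})\le nv/\log p\le2nv.
\end{equation}

By assumption $q_1\cdots q_n$ lies in the kernel of $\log_p$ on $\bQ_p^*$. So it equals $p^a\zeta$, where $a\log p=nv$ and $\zeta$ is a root of unity of order $\le p$. The place $\fp$ contributes at least $nv/d$ to the height of $j(E)$. Hence $h(p^a\zeta)=nv\le dh$, and therefore
\[
(q_1,\dots,q_n)\in\Sigma_n(pd^n,dh).
\]
For (a) take $h=h(E)$ and combine Theorem \ref{theorem:product} (a) with \eqref{eqn:ordv}. For (b) use Theorem \ref{theorem:product} (b) and the fact that $J(q_1)$ has at most $d$ conjugates.
\end{proof}

\begin{corollary}
\label{corollary:finite}
Fix $p$, $d$ and $\epsilon>0$. There is a finite set of algebraic numbers with the following property. If $E$ is an elliptic curve over a field of degree $\le d$ and $j(E)$ is not in this set, then $\cL_{\fp}(E)\ne0$ at every place $\fp$ above $p$ with $-\ord_{\fp}j(E)\ge\epsilon\,h(E)$.
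\end{corollary}

\begin{proof}
We have $\ord_{\fp}(q_{\fp})=-\ord_{\fp}j(E)$. Theorem \ref{theorem:main} (a), applied for $n=1,\dots,d$, bounds the height of an exception. Now use Northcott's theorem.
\end{proof}

Finally let $F$ be totally real, and let $E/F$ be modular with good ordinary or multiplicative reduction at all places above $p$. By \cite{spiess} we have $\ord_{s=0}L_p(E,s)\ge r$. Formula \eqref{eqn:ezc} is proved there when $p\ge5$ is unramified in $F$ and one of the following holds: $E$ has multiplicative reduction at a place not above $p$, or $r$ is odd, or the root number of $E$ is $-1$.

\begin{corollary}
\label{corollary:order}
Fix $F$ and $p$, and put $d=[F:\bQ]$. Consider the curves $E/F$ as above which satisfy \eqref{eqn:ezc} and have $L(E,1)\ne0$.

\noindent (a) If each $\fp\in S_1$ has local degree $1$ or satisfies the inequality of Theorem \ref{theorem:main} (a), then $\ord_{s=0}L_p(E,s)=r$.

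\noindent (b) The curves with $h(E)\le h$ and $\ord_{s=0}L_p(E,s)\ne r$ have at most $(ph)^{c(d)}$ different $j$-invariants, where $c(d)$ depends only on $d$.
\end{corollary}

\begin{proof}
By \eqref{eqn:ezc} the order is $r$ unless $\cL_{\fp}(E)=0$ for some $\fp\in S_1$. Apply Theorem \ref{theorem:main}, and \cite{bdgp} at the places of local degree $1$.
\end{proof}

\begin{remarks}
(a) Theorem \ref{theorem:main} (a) does not follow from a fixed truncation of the series $q(X)$. For example, let $F$ be real quadratic with $p$ inert. Let $j=b/p^k$, where $b\in\cO_F$ is prime to $p$ and $h(b)\le k^{1+\delta}$. The theorem shows that $\cL_{\fp}\ne0$ for all such $b$ once $k$ is large. Yet we can choose $b\equiv p^kJ(p^k)$ mod $p^l$ with $l$ of the order of $k^{1+\delta}$. Then $\log_p\Norm q_{\fp}$ is divisible by $p^l$, and $l/k$ is unbounded.

\noindent (b) The method does not settle \eqref{eqn:conj} for the remaining curves. One could try to move a given counterexample towards the cusp by replacing each $q_i$ with $q_i^s$. This multiplies $v$ and $h$ by about $s$. In general, however, it multiplies $D$ by about $s^n$, so Theorem \ref{theorem:product} (a) gives no contradiction.
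\end{remarks}

\end{document}
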